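\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\def\co{\colon\thinspace}
\newcommand{\Area}{\operatorname{Area}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}[theorem]

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Residual finiteness, QCERF, and centralizers in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quasi-convex subgroup of a hyperbolic group $G$ is the
centralizer in $G$ of an element of a larger hyperbolic group. This gives a
short proof, without Dehn filling, of the theorem of Agol, Groves and Manning
that residual finiteness of all hyperbolic groups implies separability of
their quasi-convex subgroups.
\end{abstract}

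\maketitle

\tableofcontents

A subgroup $H$ of a group $G$ is \emph{separable} if each
$g\in G\smallsetminus H$ remains outside the image of $H$ in some finite
quotient of $G$. When the trivial subgroup is separable, $G$ is called
\emph{residually finite}. A hyperbolic group is \emph{QCERF} when all of its
quasi-convex subgroups are separable.

The purpose of this paper is to give a simple proof of the following theorem
of Agol, Groves and Manning.

\begin{theorem}\label{t:main}\cite[Theorem 0.1]{agm}
Assume that every hyperbolic group is residually finite. Then every
hyperbolic group is QCERF.
\end{theorem}

\begin{remark}
For almost malnormal subgroups the implication was observed by Wise
\cite{wise} and Minasyan \cite{minasyan}, using a doubling argument of Long
and Niblo \cite{longniblo}. The general proof in \cite{agm} is an induction
on the height of the subgroup, which is finite by \cite{gmrs}. Each step
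builds a relatively hyperbolic structure and applies the Dehn filling theorem
\cite{gm,osin}. One must then show that the subgroup stays quasi-convex,
still misses the given element, and drops in height. The later treatment in
the appendix to \cite{agol} has the same outline. The proof below uses
neither height, nor relative hyperbolicity, nor filling, and torsion needs no
separate treatment.
\end{remark}

\begin{remark}
A recent preprint of OpenAI \cite{openai} constructs a hyperbolic group which
is not residually finite; see also Sandhu and Thom \cite{sandhuthom}. The
construction combines incidence graphs of large girth, curvature of triangle
complexes, rank estimates and interpolation over finite fields. It yields
Theorem \ref{t:main} vacuously, by refuting the hypothesis. We make no use of
it. What we prove is an unconditional statement about each pair $H<G$,
Theorem \ref{t:technical} below.
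\end{remark}

Centralizers in a residually finite group are separable. So, given a
quasi-convex subgroup $H$ of a hyperbolic group $G$, we try to adjoin an
element $t$ which commutes with $H$ and with nothing else in $G$. The
universal way to do so is to form
\[ \langle G,t\mid [t,H]\rangle = F(G/H)\rtimes G, \]
where $F(G/H)$ is the free group on the left cosets of $H$. This contains
$\mathbb{Z}^2$ as soon as $H$ is infinite. Giving $t$ finite order repairs
this when $H$ is almost malnormal. In general $H\cap gHg^{-1}$ may be
infinite, and it commutes with the whole group $\langle t,gtg^{-1}\rangle$.
Multiple intersections cause the same trouble. Our remedy is to replace
$F(G/H)$ by a \emph{locally finite} quotient in which short relations behave
as they do in the free group. This leads to the following result.

\begin{theorem}\label{t:technical}
Let $H$ be a quasi-convex subgroup of a hyperbolic group $G$. There are a
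hyperbolic group $\Gamma$, containing $G$ as a retract, and an element
$t\in\Gamma$ of finite order, such that
\[ H=\{g\in G\mid gt=tg\}. \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:main} from Theorem \ref{t:technical}]
Let $H<G$ be quasi-convex and let $g\in G\smallsetminus H$. Then
$[g,t]\neq 1$ in $\Gamma$. By hypothesis there is a homomorphism $\phi$ from
$\Gamma$ to a finite group with $\phi([g,t])\neq 1$. Every element of
$\phi(H)$ commutes with $\phi(t)$, so $\phi(g)\notin\phi(H)$.
\end{proof}

Theorem \ref{t:technical} is proved in Sections
\ref{s:locfin}--\ref{s:proof}. Beyond textbook facts about hyperbolic groups
\cite{bh}, the only result we quote is Gromov's local-to-global principle for
isoperimetric inequalities (Theorem \ref{t:localglobal}).

\textbf{Acknowledgments:} Separating a subgroup by exhibiting it as a
centralizer or a fixed subgroup is an old device, found in work of Long
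\cite{long} and in \cite{longniblo}. The groups of Section \ref{s:locfin} are
a variant of Otto's groups without short coset cycles \cite{otto,otto2}. The
action on a chain of cosets and the recursion on the number of generators are
his ideas. Finite groups with similar retraction and girth properties were
used to build hyperbolic groups in \cite{js,abjlms}. Our semidirect product
is patterned on permutational and graph wreath products (compare
\cite{needham}). Shortening a loop at its farthest point is the standard move
in the proof that the Rips complex is contractible.

\section{Locally finite quotients of a free group}\label{s:locfin}

Fix a set $V$ and an integer $N\geq 2$, and let $F$ be the free group on $V$.
In this section $\alpha,\beta,\gamma$ denote finite subsets of $V$, and
$F_\alpha<F$ is the subgroup generated by $\alpha$. Actions are on the right.

\begin{definition}\label{d:W}
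We define finite-index normal subgroups $K_\gamma\lhd F_\gamma$ by recursion
on $|\gamma|$. Put $K_\emptyset=\{1\}$. For $\gamma\neq\emptyset$, put
\[ n_\gamma=\max_{\beta\subsetneq\gamma}\,[F_\beta:K_\beta]. \]
Consider the actions of $F_\gamma$ on at most $Nn_\gamma$ points in which
every $K_\beta$ with $\beta\subsetneq\gamma$ acts trivially. There are
finitely many up to isomorphism. Let $K_\gamma$ be the intersection of their
kernels.

Since $K_\beta\subseteq K_\gamma$ whenever $\beta\subseteq\gamma$, the union
of all the $K_\gamma$ is a normal subgroup of $F$. Let $W$ be the quotient,
and let $W_\alpha$ be the image of $F_\alpha$ in $W$.
\end{definition}

Each $W_\alpha$ is finite. No choices were made, so every permutation of $V$
induces an automorphism of $W$.

\begin{lemma}\label{l:criterion}
Let $F$ act on a set. Suppose that for every $\gamma\neq\emptyset$, each
$F_\gamma$-orbit either is fixed pointwise by $K_\gamma$ or has at most
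$Nn_\gamma$ points. Then the action factors through $W$.
\end{lemma}
\begin{proof}
We show by induction on $|\gamma|$ that $K_\gamma$ acts trivially. If this
holds for all proper subsets of $\gamma$, then $K_\gamma$ acts trivially on
the orbits with at most $Nn_\gamma$ points by its definition, and on the
others by hypothesis.
\end{proof}

\begin{lemma}\label{l:intersect}
The set $V$ injects into $W$, and
$W_\alpha\cap W_\beta=W_{\alpha\cap\beta}$ for all $\alpha,\beta$.
\end{lemma}
\begin{proof}
Killing the letters outside $\alpha$ gives a homomorphism
$F\to F_\alpha/K_\alpha$, and so an action of $F$ on $F_\alpha/K_\alpha$ by
multiplication. If $\gamma\subseteq\alpha$, then $K_\gamma$ acts trivially.
If not, each $F_\gamma$-orbit has at most
$[F_{\gamma\cap\alpha}:K_{\gamma\cap\alpha}]\leq n_\gamma$ points. By Lemma
\ref{l:criterion} the homomorphism factors through $W$. Hence
$W_\alpha=F_\alpha/K_\alpha$, and there is a retraction $W\to W_\alpha$
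killing the letters outside $\alpha$. It sends $W_\beta$ into
$W_{\alpha\cap\beta}$, which gives the second assertion.

Since $N\geq 2$, a letter $v$ does not lie in $K_{\{v\}}$. The retraction to
$W_{\{v\}}$ therefore distinguishes $v$ from $1$ and from every other letter.
\end{proof}

The next proposition says that a relation with few factors comes from the
free group, however long the individual factors may be.

\begin{proposition}\label{p:lift}
Suppose that $q_1\cdots q_m=1$ in $W$, where $m\leq N$ and
$q_i\in W_{\alpha_i}$. Then the $q_i$ have preimages $u_i\in F_{\alpha_i}$
with $u_1\cdots u_m=1$ in $F$.
\end{proposition}
\begin{proof}
We induct on $m$. The case $m=1$ is trivial, and $m=2$ follows from Lemma
\ref{l:intersect}, so let $m\geq 3$. Put $w_i=q_1\cdots q_i$, with $w_0=1$.
The coset $C_i=w_{i-1}W_{\alpha_i}$ contains both $w_{i-1}$ and $w_i$.

\begin{claim}
There is an $i$ with $1<i<m$ and
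$C_{i-1}\cap C_i\cap C_{i+1}\neq\emptyset$.
\end{claim}
\begin{proof}
Suppose not. Take disjoint copies $\Omega_i$ of the sets $C_i$, and for
$1\leq i<m$ glue $\Omega_i$ to $\Omega_{i+1}$ along $C_i\cap C_{i+1}$. In the
resulting set $\Omega$, the pieces $\Omega_i$ and $\Omega_j$ are disjoint
when $|i-j|\geq 2$. The natural map $\Omega\to W$ is injective on each piece.

Let a letter $v\in V$ act by right multiplication on each $\Omega_i$ with
$v\in\alpha_i$, and let it fix the points lying in no such piece. This is a
well-defined permutation of $\Omega$, since multiplication by a letter of
$\alpha_i\cap\alpha_{i+1}$ preserves $C_i\cap C_{i+1}$. Thus $F$ acts on
$\Omega$.

Let $O$ be an $F_\gamma$-orbit. If $O$ meets a piece $\Omega_i$ with
$\gamma\subseteq\alpha_i$, then $O\subseteq\Omega_i$ and $K_\gamma$ fixes $O$
pointwise. Otherwise, note that the image of $O$ in $W$ lies in one left
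coset of $W_\gamma$. By Lemma \ref{l:intersect}, each piece $\Omega_i$ which
meets $O$ does so in at most $|W_{\gamma\cap\alpha_i}|\leq n_\gamma$ points.
Hence $|O|\leq Nn_\gamma$.

By Lemma \ref{l:criterion}, $W$ acts on $\Omega$. The element $q_i$ carries
the copy of $w_{i-1}$ in $\Omega_i$ to the copy of $w_i$, which for $i<m$
also belongs to $\Omega_{i+1}$. So $q_1\cdots q_m=1$ carries a point of
$\Omega_1$ into the disjoint set $\Omega_m$, which is absurd.
\end{proof}

Choose $w$ in this triple intersection. Then $q_i=bc$, where
\[ b=w_{i-1}^{-1}w\in W_{\alpha_{i-1}\cap\alpha_i},\qquad
   c=w^{-1}w_i\in W_{\alpha_i\cap\alpha_{i+1}}. \]
Choose preimages $\tilde b\in F_{\alpha_{i-1}\cap\alpha_i}$ and
$\tilde c\in F_{\alpha_i\cap\alpha_{i+1}}$. By induction the shorter relation
$q_1\cdots(q_{i-1}b)(cq_{i+1})\cdots q_m=1$ lifts to $F$. If $u$ and $u'$ are
the lifts of its two bracketed factors, replace them by the three factors
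$u\tilde b^{-1}$, $\tilde b\tilde c$ and $\tilde c^{-1}u'$.
\end{proof}

\section{Quasi-convexity}\label{s:qc}

From now on $G$ is a hyperbolic group, with finite symmetric generating set
$S\not\ni 1$ and word metric $d$, and $H<G$ is $\lambda$-quasi-convex for
some integer $\lambda$. Write
$(x\cdot y)_z=\frac12\bigl(d(x,z)+d(y,z)-d(x,y)\bigr)$. Fix an integer
$\delta\geq 1$ so large that
\begin{align}
\label{e:fourpoint} (x\cdot y)_z&\geq\min\{(x\cdot u)_z,(u\cdot y)_z\}-\delta,\\
\label{e:near} d(z,[x,y])&\leq (x\cdot y)_z+\delta
\end{align}
for all $x,y,z,u\in G$ and all geodesics $[x,y]$ in the Cayley graph. Set
\[ R=\lambda+3\delta,\qquad D=2R+4\delta+1,\qquad L=14D. \]

\begin{definition}
For $x\in G$, let $\alpha(x)=\{A\in G/H\mid d(x,A)\leq R\}$.
\end{definition}

These sets of cosets are finite, and $\alpha(gx)=g\alpha(x)$. The next lemma
says that the cosets which run from near a point $c$ of a sphere to distant
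parts of the enclosed ball all pass near one point $z$.

\begin{lemma}\label{l:funnel}
Let $o,c\in G$ with $r=d(o,c)\geq D$, and let $z$ be the point of a geodesic
$[o,c]$ at distance $D$ from $c$. Suppose that $x\in G$ satisfies
$d(o,x)\leq r$ and $d(x,c)\leq d(x,z)$. Then:
\begin{enumerate}
\item\label{i:close} $d(x,z)<2D$; and
\item\label{i:funnel} if $y\in G$ satisfies $d(o,y)\leq r$ and
$d(x,y)>4D$, then $\alpha(x)\cap\alpha(y)\subseteq\alpha(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $d(o,z)=r-D$, every $u$ with $d(o,u)\leq r$ satisfies
\begin{equation}\label{e:ball}
2(u\cdot o)_z\geq d(u,z)-D.
\end{equation}
We have $(c\cdot o)_z=0$ and $(c\cdot x)_z\geq D/2>\delta$. So
$(x\cdot o)_z\leq\delta$ by \eqref{e:fourpoint}, and \eqref{e:ball} gives
$d(x,z)\leq D+2\delta<2D$.

For $y$ as in the second assertion it follows that $d(y,z)>2D$, and then
$(y\cdot o)_z\geq D/2$ by \eqref{e:ball}. Let $A\in\alpha(x)\cap\alpha(y)$,
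and pick $x',y'\in A$ within $R$ of $x,y$ respectively. Both $(c\cdot x')_z$
and $(y'\cdot o)_z$ are at least $D/2-R>2\delta$. Two applications of
\eqref{e:fourpoint} give
\[ 0=(c\cdot o)_z\geq
 \min\{(c\cdot x')_z,\,(x'\cdot y')_z,\,(y'\cdot o)_z\}-2\delta, \]
so $(x'\cdot y')_z\leq 2\delta$. By \eqref{e:near} and quasi-convexity,
$d(z,A)\leq 3\delta+\lambda=R$.
\end{proof}

\section{Proof of Theorem \ref{t:technical}}\label{s:proof}

Apply Definition \ref{d:W} to $V=G/H$, with an integer $N$ to be specified in
Subsection \ref{ss:hyp}. The left action of $G$ on $V$ gives a semidirect
product
\[ E=W\rtimes G. \]
The finite group $Q=W_{\alpha(1)}$ contains the letter $H\in V$, so $E$ is
generated by the finite symmetric set $\Sigma=S\cup Q$. We give $E$ the
corresponding word metric. The group $\Gamma$ will be obtained by keeping
only the short relations of $E$.

\subsection{Shortening loops}

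Since $xQx^{-1}=W_{\alpha(x)}$, a word of length $m$ in $\Sigma$ traces out a
\emph{path} $w_0x_0,\ldots,w_mx_m$, with $w_s\in W$ and $x_s\in G$. Writing
$q_s=w_{s-1}^{-1}w_s$, the $s$th step of a path is either
\begin{itemize}
\item \emph{horizontal}: $q_s=1$ and $d(x_{s-1},x_s)=1$; or
\item \emph{vertical}: $x_{s-1}=x_s$ and $q_s\in W_{\alpha(x_s)}$.
\end{itemize}
Any sequence of such steps is a path. A vertical step with $q_s=1$ is
allowed; it has length one and is not geodesic.

The point of the next proposition is that $L$ does not depend on $N$.

\begin{proposition}\label{p:shorten}
Every closed path in $E$ of length $m$, where $1\leq m\leq N$, has a subpath
of length at most $3L$ which is not geodesic.
\end{proposition}
\begin{proof}
Suppose that all subpaths of length at most $3L$ are geodesic. In particular
$m>3L$. We have $q_1\cdots q_m=1$. By Proposition \ref{p:lift}, we may
represent each $q_s$ by a word $u_s$ in $\alpha(x_s)^{\pm1}$, empty if the
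step is horizontal, so that $u_1\cdots u_m$ freely reduces to the empty word.

Fix such a reduction. It pairs each letter with an inverse letter, its
\emph{partner}, and the letters between two partners are paired among
themselves. Call a pair \emph{short} if its letters lie in $u_s$ and $u_{s'}$
with $|s-s'|\leq L$.

\begin{claim}\label{c:clean}
Deleting all short pairs gives a closed path, with the same points $x_s$, all
of whose subpaths of length at most $L$ are geodesic.
\end{claim}
\begin{proof}
To \emph{clean} a subpath $P$ of the original path, delete the short pairs
which have both letters in $P$, keeping all the steps. The subword bounded by
such a pair is freely trivial and consists of such pairs. So cleaning changes
neither the endpoints nor the length of $P$. In particular, cleaning the
whole path gives a closed path, and cleaning a geodesic gives a geodesic.

Given at most $L$ consecutive steps, extend them by $L$ steps in each
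direction (or up to the end of the path). This gives a geodesic subpath $P$
of the original path. Cleaning $P$ has the same effect on the words $u_s$ of
the given steps as cleaning the whole path. So in the new path these steps
form a translate of a subpath of a geodesic.
\end{proof}

From now on $w_s$, $q_s$ and $u_s$ refer to the new path. A \emph{span} is
either the interval $[0,m]$, or an interval $[s,s']$ such that some remaining
pair has its letters in $u_s$ and $u_{s'}$. Every span has length greater
than $L$. If $[i,j]$ is a span and $i<s<j$, then any pair with a letter in
$u_s$ has its span properly contained in $[i,j]$.

Choose a span $[i,j]$ which is minimal subject to
\[ d(x_i,x_j)\leq 4D. \]
This is possible because $x_0=x_m$. Choose $p\in[i,j]$ maximizing
$r=d(x_i,x_p)$.

\begin{claim}\label{c:far}
We have $r\geq 7D$ and $i+3D\leq p\leq j-3D$.
\end{claim}
\begin{proof}
Let $[i',j']\subseteq[i,j]$ be a span containing no other span. For
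$i'<s<j'$ the word $u_s$ is empty, so the $s$th step, being geodesic, is
horizontal. By Claim \ref{c:clean}, $d(x_{i'},x_{i'+L})=L=14D$. Hence
$r\geq 7D$. Finally, $p-i\geq r$ and $j-p\geq d(x_p,x_j)\geq r-4D$.
\end{proof}

We now find a shortcut near $p$. Let $z$ be as in Lemma \ref{l:funnel}, with
$o=x_i$ and $c=x_p$. Consider the following condition on an index
$s\in[i,j]$:
\begin{equation}\label{e:outer}
|s-p|\leq d(x_s,z).
\end{equation}
It holds for $s=p$. Whenever it holds we have $d(x_s,x_p)\leq d(x_s,z)$, so
Lemma \ref{l:funnel} applies to $x=x_s$, and part \eqref{i:close} gives
$|s-p|<2D$. Thus \eqref{e:outer} fails for $s=p\pm2D$. Let $a<p<b$ be the
nearest indices on either side of $p$ at which it fails. Then $i<a<b<j$ and
$b-a\leq 4D$.

\begin{claim}\label{c:collect}
If $a<s\leq b$, then $q_s\in W_{\alpha(z)}$.
\end{claim}
\begin{proof}
We may assume that the step is vertical, and put $x=x_{s-1}=x_s$. One of
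$s-1$ and $s$ lies strictly between $a$ and $b$, so Lemma \ref{l:funnel}
applies to $x$. Let $A^{\pm1}$ be a letter of $u_s$, with partner in
$u_{s'}$, and put $y=x_{s'}$. Then $A\in\alpha(x)\cap\alpha(y)$. The span of
this pair is properly contained in $[i,j]$. So $d(o,y)\leq r$ by the choice
of $p$, and $d(x,y)>4D$ by the choice of $[i,j]$. Part \eqref{i:funnel} of
the lemma gives $A\in\alpha(z)$.
\end{proof}

By Claim \ref{c:collect}, $w_a^{-1}w_b\in W_{\alpha(z)}$. We can therefore
travel horizontally from $w_ax_a$ to $w_az$, take one vertical step to
$w_bz$, and travel horizontally to $w_bx_b$. Since \eqref{e:outer} fails at
$a$ and at $b$, this route has length
\[ d(x_a,z)+1+d(z,x_b)\leq(p-a-1)+1+(b-p-1)<b-a. \]
As $b-a\leq L$, this contradicts Claim \ref{c:clean}.
\end{proof}

\subsection{The group $\Gamma$ is hyperbolic}\label{ss:hyp}

Given a presentation, call a word \emph{null} if it represents the identity.
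Its \emph{area} is the least number of conjugates of relators and their
inverses whose product is freely equal to it. We use Gromov's local-to-global
principle \cite{gromov} in the form due to Papasoglu \cite{papasoglu}; this
formulation is recorded in \cite[Section 1.1]{dg}.

\begin{theorem}\label{t:localglobal}
Consider a presentation whose relators all have length $2$ or $3$, and let
$k$ be a positive integer. Suppose that every null word $w$ with
$k^2/2\leq\Area(w)\leq 240k^2$ satisfies $\Area(w)\leq|w|^2/20000$. Then
$\Area(w)\leq k^2|w|$ for every null word $w$.
\end{theorem}

The group $G$ is finitely presented and $H$ is finitely generated. Fix an
integer $\ell\geq 3L$ such that $G$ has a presentation on $S$ with relators
of length at most $\ell$, and $H$ is generated by elements of $S$-length less
than $\ell$. This choice depends only on $G$, $S$ and $H$, so we may now set
\[ k=600\ell^2,\qquad N=2200k\ell. \]

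\begin{definition}
Let $B$ be the ball of radius $\ell$ about $1$ in $E$. The group $\Gamma$ has
one generator $\hat e$ for each $e\in B\smallsetminus\{1\}$. Its relators are
the cyclically reduced words of length $2$ or $3$ which become trivial in $E$
under $\hat e\mapsto e$. We write $\hat 1$ for the empty word.
\end{definition}

This is a finite presentation, and there is a homomorphism $\Gamma\to E$. If
$e$, $f$ and $ef$ lie in $B$, then $\hat e\hat f$ and $\widehat{ef}$ differ
by at most one relator. Consequently, for
$\sigma_1,\ldots,\sigma_n\in\Sigma$ with $n\leq\ell$, the equality
\begin{equation}\label{e:collapse}
\hat\sigma_1\cdots\hat\sigma_n=\hat e,\qquad\text{where }
e=\sigma_1\cdots\sigma_n,
\end{equation}
holds in $\Gamma$ and can be derived using fewer than $\ell$ relators.

\begin{lemma}\label{l:area}
If $w$ is a null word for $\Gamma$ with $|w|\leq N/\ell$, then
$\Area(w)\leq 3\ell^2|w|$.
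\end{lemma}
\begin{proof}
Replace each inverse letter $\hat e^{-1}$ by $\widehat{e^{-1}}$, and then
expand each letter using \eqref{e:collapse}. At a cost of at most $\ell|w|$
relators, this turns $w$ into a word in $\Sigma$ of length at most
$\ell|w|\leq N$, which traces a closed path in $E$. If this word is not
empty, Proposition \ref{p:shorten} lets us replace a subword of length at
most $\ell$ by a shorter one with the same value in $E$. By
\eqref{e:collapse}, the replacement costs at most $2\ell$ relators. After at
most $\ell|w|$ replacements we reach the empty word.
\end{proof}

\begin{proposition}\label{p:hyp}
The group $\Gamma$ is hyperbolic.
\end{proposition}
\begin{proof}
Let $w$ be a null word with $|w|^2/20000<\Area(w)\leq 240k^2$. Then
$|w|<2200k=N/\ell$, so Lemma \ref{l:area} gives
\[ \Area(w)^2\leq 9\ell^4|w|^2<180000\,\ell^4\Area(w)
   =\tfrac12k^2\Area(w). \]
Thus $\Area(w)<k^2/2$. This verifies the hypothesis of Theorem
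\ref{t:localglobal}. So $\Gamma$ has a finite presentation with a linear
isoperimetric inequality, and is hyperbolic.
\end{proof}

\subsection{The centralizer of $t$}

By \eqref{e:collapse} and the choice of $\ell$, the assignment
$\sigma\mapsto\hat\sigma$ for $\sigma\in S$ extends to a homomorphism
$G\to\Gamma$. The composition $G\to\Gamma\to E\to G$ is the identity, so we
may regard $G$ as a retract of $\Gamma$.

Let $v\in Q$ be the letter corresponding to the coset $H$, and put
$t=\hat v$. The map $q\mapsto\hat q$ is a homomorphism on the finite group
$Q$, so $t$ has finite order.

In $E$, the conjugate $gvg^{-1}$ is the letter corresponding to $gH$. By
Lemma \ref{l:intersect}, an element $g\in G$ commutes with $v$ if and only if
$g\in H$. Hence no element of $G\smallsetminus H$ commutes with $t$ in
$\Gamma$.

Conversely, let $h\in H$ have $S$-length less than $\ell$. Its image in
$\Gamma$ is $\hat h$, and $hv=vh$ lies in $B$. Therefore
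\[ \hat h\,t=\widehat{hv}=\widehat{vh}=t\,\hat h. \]
Such elements generate $H$, so all of $H$ commutes with $t$. Together with
Proposition \ref{p:hyp}, this proves Theorem \ref{t:technical}. \qed

\section{Conclusion}

The group $\Gamma$ is built without assuming that any group is residually
finite, and it does not depend on the element to be separated. Thus
separability of $H$ in $G$ follows from residual finiteness of a single
hyperbolic group. Conversely, if $g\notin H$ lies in the profinite closure of
$H$, then $[g,t]$ is a nontrivial element of $\Gamma$ which dies in every
finite quotient.

Theorem \ref{t:technical} also characterizes quasi-convexity. Retracts and
centralizers of elements in a hyperbolic group are quasi-convex, as is the
intersection of two quasi-convex subgroups \cite[Chapter III.$\Gamma$]{bh}.
So the subgroups of $G$ which satisfy its conclusion are exactly the
quasi-convex ones.

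Since we enlarge $G$ instead of passing to quotients, we do not recover the
height-reducing quotients of \cite[Theorem 0.6]{agm}. That construction has
other uses, notably in \cite{agol}, but Theorem \ref{t:main} does not require
it.

\end{document}
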